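\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Bir}{\mathrm{Bir}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of equidistribution]{Random products of birational maps: a short proof of equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nerri\`ere proved that the pullbacks of any positive closed current by a generic random product of plane birational maps equidistribute, and that the limit depends on the itinerary. We give a short proof of this theorem, which takes place in the plane and rests on a single volume estimate. It also shows that the convergence is uniform and exponentially fast.
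\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\omega=(f_n)_{n\geq 1}$ be a sequence of birational transformations of the complex projective plane, drawn independently according to a finitely supported law $\mu$, and put $f^n_\omega:=f_n\circ\cdots\circ f_1$. To describe how the preimages of a curve under $f^n_\omega$ spread in $\PP$, one takes a positive closed $(1,1)$ current $S$ of mass one, such as a normalized current of integration, and looks for a limit of
$$\frac{1}{\deg(f^n_\omega)}(f^n_\omega)^*S.$$
Nerri\`ere \cite[Theorem 1.1]{N} solved this problem for generic maps. Our purpose is to give a simpler proof of his theorem. Below, $\Bir_d(\PP)$ is the variety of birational maps of degree $d$.

\begin{thm}[Nerri\`ere]\label{main}
Let $r\geq 2$ and $d_1,\dots,d_r\geq 2$. There is a Zariski dense subset $V$ of $\Bir_{d_1}(\PP)\times\cdots\times\Bir_{d_r}(\PP)$ with the following property. Let $(g_1,\dots,g_r)\in V$, and let $\mu$ be a probability measure on $\{g_1^{\pm1},\dots,g_r^{\pm1}\}$ which is not carried by a single pair $\{g_i,g_i^{-1}\}$.
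\begin{enumerate}
\item To $\mu^{\mathbb N}$-almost every $\omega$ corresponds a positive closed $(1,1)$ current $T_\omega$ of mass one, charging no curve, such that every positive closed $(1,1)$ current $S$ of mass one on $\PP$ satisfies
$$\frac{1}{\deg(f^n_\omega)}(f^n_\omega)^*S\longrightarrow T_\omega.$$
\item The currents $T_\omega$ and $T_{\omega'}$ are distinct for $\mu^{\mathbb N}\otimes\mu^{\mathbb N}$-almost every $(\omega,\omega')$.
\end{enumerate}
\end{thm}

In \cite[Section 6.1]{N} the support of $\mu$ consists of all $2r$ maps. We allow smaller supports, and exclude only those for which the conclusion is false. Our set $V$ contains the one used in \cite{N}. Both facts are checked in Section \ref{further}. The proof also shows that the convergence in (1) is exponentially fast, uniformly in $S$.

\subsection{Related results: Random products}
Limit currents for random products of automorphisms of compact K\"ahler surfaces were constructed by Cantat and Dujardin \cite{CD}, who use their dependence on the itinerary to study stationary measures. See also Filip--Tosatti \cite{FT} for K3 surfaces, and Nerri\`ere \cite{N0} for polynomial automorphisms of $\mathbb C^2$.

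The only earlier proof of Theorem \ref{main} that we know is the original one. It works with currents on all blow-ups of $\PP$ at once. The theorems of Maher--Tiozzo \cite{MT} and Gou\"ezel--Karlsson \cite{GK} provide and control a limit class in the Picard--Manin space. The Lelong numbers of the currents in this class are then computed on every blow-up, and an ergodic argument shows that the class contains only one positive current. Nerri\`ere remarks that equidistribution could be obtained on $\PP$ alone for generic $\mu$, and keeps the blow-ups in order to prove (2).

\subsection{Related results: Iteration of one map}
The idea of deducing equidistribution from lower bounds on the size of forward images is due to Forn{\ae}ss and Sibony \cite{FS}, who treated holomorphic maps whose local multiplicities are small compared with the degree. It was developed by Favre--Guedj \cite{FG} for birational maps, and by Favre--Jonsson \cite{FJ}, Guedj \cite{G} and Dinh--Sibony \cite{DS}. Taflin \cite{Ta} combined volume estimates with exponential integrability to obtain a speed of convergence. Our analytic argument follows this scheme.

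Hypotheses that keep the orbits of indeterminacy points apart go back to Diller \cite{Di}. Ours is close to the strong algebraic stability of Cantat and Lamy \cite[Section 5.1.3]{CL}, and, like them, we prove genericity by producing examples that satisfy Zariski open conditions. The examples come from ping-pong with proximal matrices, in the manner of Tits \cite{Ti}.

\subsection{Ingredients of the proof}
Let $\gamma$ be a reduced product of $n$ generators. Generically $\deg(\gamma)\geq 2^n$. The volume estimate of \cite[Section 6.2]{N} has the form
$$\vol(\gamma(E))\geq (c\vol(E))^{q},$$
with $q$ proportional to $\deg(\gamma)$. This is just too weak to make the normalized potentials $\deg(\gamma)^{-1}u\circ\gamma$ tend to zero, which is why fine information on singularities is needed there.

We observe that $q$ can be taken much smaller. For generic generators, once a curve has been contracted to a point, all the following factors are local biholomorphisms along the orbit of that point. A loss in the exponent thus occurs at most once along an orbit, and this leads to $q=O((3/2)^n)$. It follows that the normalized pullback by $\gamma$ sends the set of \emph{all} positive closed currents of mass one to a set of diameter $O((3/4)^n)$. Along an infinite reduced word $\xi$ these sets are nested, so they shrink to one current $T_\xi$. The same estimate shows that $T_\xi$ charges no curve, and a comparison of masses shows that $T_\xi$ determines $\xi$. Probability enters only through the random walk on a free group.

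Apart from the standard facts on currents recalled in Section \ref{currents}, everything is proved below. No result of \cite{N} is used.

\subsection{Organization of the paper}
Sections \ref{currents} and \ref{walk} contain classical material on currents and on free groups. The heart of the proof is Section \ref{boundary}, where the currents $T_\xi$ are constructed under an assumption on the indeterminacy points. Section \ref{generic} shows that this assumption is generic, and Section \ref{convergence} concludes.

\section{Currents and birational maps}\label{currents}

We refer to \cite{GZ} for pluripotential theory and to \cite{Si} for rational maps.

\subsection{Currents}
Let $\kappa=dd^c\log\|z\|$ be the Fubini--Study form, normalized so that $\vol:=\kappa^2$ is a probability measure. Let $\cD$ be the set of positive closed $(1,1)$ currents of mass one on $\PP$. It is compact for the weak topology, which is induced by the distance
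$$\dist(S,S'):=\sup\{|\langle S-S',\psi\rangle| : \|\psi\|_{C^2}\leq 1\}.$$
If $S-S'=dd^cv$, this distance is at most a constant times $\|v\|_{L^1}$. Each $S\in\cD$ can be written $S=\kappa+dd^cu_S$ for a unique $\kappa$-psh function with $\max u_S=0$. We need the basic form of the exponential integrability theorem of H\"ormander and Skoda; see \cite[Proposition 2.1]{Tian} or \cite[Theorem 8.11]{GZ}.

\begin{thm}\label{skoda}
There are $\alpha>0$ and $M\geq1$ such that $\int e^{-\alpha u_S}\,\kappa^2\leq M$ for all $S\in\cD$. In particular, $\vol(u_S<-t)\leq Me^{-\alpha t}$ for $t\geq 0$.
\end{thm}

A current $S\in\cD$ has no mass on finite sets. If $\nu(S,x)$ is its Lelong number at $x$, its local potentials are at most $\nu(S,x)\log\|z-x\|+O(1)$ near $x$. If $S$ charges an irreducible curve, then by Siu's theorem $\nu(S,x)>0$ at every point of this curve.

\subsection{Pullbacks}
Let $f$ be a birational map of degree $d$, given by a triple $F$ of homogeneous polynomials without common factor. Its indeterminacy set $\Ind(f)$ is finite, its inverse has degree $d$, and it restricts to an isomorphism between the complements of two curves. Let $f^*\kappa$ be the current with local potentials $\log\|F\|$. The pullback of $S\in\cD$ is
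\begin{equation}\label{pullback}
f^*S=f^*\kappa+dd^c(u_S\circ f).
\end{equation}
It is a positive closed current of mass $d$ which depends continuously on $S$ \cite{Meo, Si}. Outside $\Ind(f)$, it is obtained by composing the local potentials of $S$ with $f$.

\begin{lem}\label{functorial}
If $f,g$ are birational and $\Ind(f^{-1})\cap\Ind(g)=\emptyset$, then $(g\circ f)^*=f^*g^*$ and $\deg(g\circ f)=\deg(g)\deg(f)$.
\end{lem}

\begin{proof}
The map $f^{-1}$ is holomorphic near $\Ind(g)$, so $Z:=\Ind(f)\cup f^{-1}(\Ind(g))$ is finite. If $x\notin Z$, then $f$ is holomorphic at $x$ and $g$ is holomorphic at $f(x)$. Hence $(g\circ f)^*S$ and $f^*g^*S$ agree outside $Z$, and therefore everywhere. Their masses give the formula for the degree.
\end{proof}

\subsection{Volumes}
In volume computations we ignore null sets, so that birational maps act as bijections. Define $J_f$ outside $\Ind(f)$ by $f^*(\kappa^2)=J_f\,\kappa^2$. This function is continuous, it is positive where $f$ is a local biholomorphism, and $\vol(f(E))=\int_EJ_f\,\kappa^2$ for every Borel set $E$.

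\begin{lem}\label{onemap}
For each birational map $f$ there are $a\in(0,1)$ and $C>0$ such that $\vol(E)\leq C\vol(f(E))^a$ for all Borel sets $E$.
\end{lem}

\begin{proof}
The polynomial $P:=\det DF$ is non-zero, and on the unit sphere of $\mathbb C^3$ we have $J_f=d^{-2}|P|^2\|F\|^{-6}\geq c|P|^2$ with $c>0$. So $J_f^{-\delta}$ is integrable for some $\delta>0$, for instance by Theorem \ref{skoda} applied to the normalized divisor of $P$. With $a:=\delta/(1+\delta)$, H\"older's inequality gives
\[
\vol(E)=\int_EJ_f^{a}J_f^{-a}\,\kappa^2\leq\vol(f(E))^a\Big(\int J_f^{-\delta}\,\kappa^2\Big)^{1-a}.\qedhere
\]
\end{proof}

\section{Random walk on the free group}\label{walk}

\subsection{Words}
Our alphabet is $\cA:=\{\pm1,\dots,\pm r\}$. A word is \textbf{reduced} if no letter $i$ is followed by $-i$. The finite reduced words form the free group $\FF$, which acts on the set $\partial\FF$ of infinite reduced words by concatenation and cancellation. We write $|w|$ for the length of $w\in\FF$, and $\xi|k$ for the word formed by the first $k$ letters of $\xi\in\partial\FF$.

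\subsection{Convergence to the boundary}
Let $(p_i)_{i\in\cA}$ be a probability vector which is not carried by a pair $\{i,-i\}$. Draw letters $j_1,j_2,\dots$ independently with this law, and let $w_n$ be the reduced form of $j_1\cdots j_n$. The next statement is classical (see \cite{DM, K}); we include a proof for completeness.

\begin{prop}\label{rw}
There is $c>0$ such that, almost surely, there exists $\xi\in\partial\FF$ for which $w_n$ begins with $\xi|\lfloor cn\rfloor$ for all large $n$. The law of $\xi$ has no atom.
\end{prop}

\begin{proof}
Each step adds or deletes one letter at the end of the word. For the first assertion it is thus enough to find $c>0$ such that, almost surely, $|w_n|\geq cn$ for all large $n$.

If $p_i>0=p_{-i}$ for some $i$, the letter $i$ is never cancelled and the law of large numbers applies. Otherwise, after discarding unused letters, all $p_i$ are positive and still $r\geq2$. Put $q_i:=\sqrt{p_ip_{-i}}$, so that $\sum q_i\leq1$. For a small $\varepsilon>0$, let $\phi(w)$ be the product of the numbers $(q_i-\varepsilon)/p_i$ over the successive letters $i$ of $w\in\FF$. If $w$ ends with $j$, then
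$$\sum_{i}p_i\frac{\phi(w\cdot i)}{\phi(w)}=\sum_{i\neq-j}(q_i-\varepsilon)+\frac{q_j^2}{q_j-\varepsilon}\leq 1-(2r-2)\varepsilon+O(\varepsilon^2).$$
If $w$ is empty, the left side is at most $1-2r\varepsilon$. For $\varepsilon$ small we get $\mathbb E\,\phi(w_n)\leq\lambda^n$ with $0<\lambda<1$. By the Borel--Cantelli lemma, almost surely $\phi(w_n)\leq\lambda^{n/2}$ for large $n$. Since $\phi(w)\geq m^{|w|}$ for some $m\in(0,1)$, the length of $w_n$ grows at least linearly.

The law $\tau$ of $\xi$ satisfies $\tau(\{\eta\})=\sum_i p_i\,\tau(\{(-i)\cdot\eta\})$. If $\tau$ had atoms, those of maximal mass would form a finite set, stable under $\eta\mapsto(-i)\cdot\eta$ whenever $p_i>0$. Take $\eta$ in this set, and $i$ with $p_i>0$ such that $\eta$ begins neither with $i$ nor with $-i$. Prefixing $-i$ repeatedly to $\eta$ gives infinitely many elements of the set, a contradiction.
\end{proof}

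\section{Boundary currents}\label{boundary}

There is no randomness in this section. Fix birational maps $g_1,\dots,g_r$ of degree at least two, and put $g_{-i}:=g_i^{-1}$. To a reduced word $w=i_1\cdots i_n$ we attach
$$g_w:=g_{i_n}\circ\cdots\circ g_{i_1}\qquad\text{and}\qquad L_w:=\frac{1}{\deg(g_w)}\,g_w^*:\cD\longrightarrow\cD.$$

\subsection{Indeterminacy points}
The following condition is in force until the end of the section.

\begin{hyp}\label{hyp}
For every letter $i$ and every word $w$ such that $iw$ is reduced, $g_w$ is a local biholomorphism at each point of $\Ind(g_i^{-1})$.
\end{hyp}

In particular Lemma \ref{functorial} applies to $g_{iw}=g_w\circ g_i$. By induction, every reduced word $w=i_1\cdots i_n$ satisfies
\begin{equation}\label{stable}
L_w=L_{i_1}\circ\cdots\circ L_{i_n}\qquad\text{and}\qquad\deg(g_w)=\prod_{k=1}^n\deg(g_{i_k})\geq2^n.
\end{equation}

\subsection{Volume estimates}
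Since volumes are at most one, the exponent in Lemma \ref{onemap} may be decreased. Fix one exponent $a\in(0,1)$ valid for the $2r$ maps $g_i$. The key point is that it remains valid for their products.

\begin{lem}\label{key}
For each $w\in\FF$ there is $C_w\geq1$ such that $\vol(E)\leq C_w\vol(g_w(E))^a$ for all Borel sets $E$.
\end{lem}

\begin{proof}
This is clear for the empty word. Assume it for $w$, and let $iw$ be reduced. By Assumption \ref{hyp}, $J_{g_w}$ has a positive lower bound on some open neighbourhood $U$ of $\Ind(g_i^{-1})$. On the compact set $\PP\setminus U$, the function $J_{g_i^{-1}}$ is bounded above. Split $E$ into $E':=E\cap g_i^{-1}(U)$ and $E'':=E\setminus E'$. With constants independent of $E$,
\begin{align*}
\vol(E')&\lesssim\vol(g_i(E'))^a\lesssim\vol(g_wg_i(E'))^a,\\
\vol(E'')&\lesssim\vol(g_i(E''))\lesssim\vol(g_wg_i(E''))^a.
\end{align*}
The first line uses Lemma \ref{onemap}, then the lower bound on $U$. The second uses the upper bound outside $U$, then the induction hypothesis. Adding them proves the lemma for $iw$.
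\end{proof}

No control of $C_w$ is needed, because we only apply the lemma to words of bounded length.

\begin{prop}\label{tail}
There are $b,C>0$ such that, for all $w\in\FF$, $S\in\cD$ and $t\geq0$,
$$\vol(u_S\circ g_w<-t)\leq C\exp\big(-b\,(2/3)^{|w|}\,t\big).$$
\end{prop}

\begin{proof}
Choose $N$ with $(2/3)^N\leq a$, and let $C_0$ be the largest constant $C_v$ with $|v|\leq N$. Cut $w$ into $k\leq|w|/N+1$ blocks of length at most $N$. Applying Lemma \ref{key} to one block after another, we get
$$\vol(E)\leq C_0^{1+a+a^2+\cdots}\,\vol(g_w(E))^{a^k},\qquad\text{where}\quad a^k\geq a\,(2/3)^{|w|}.$$
For $E=\{u_S\circ g_w<-t\}$, Theorem \ref{skoda} gives $\vol(g_w(E))\leq Me^{-\alpha t}$. So we can take $b=a\alpha$ and $C=MC_0^{1/(1-a)}$.
\end{proof}

\subsection{Construction of the limit currents}

\begin{prop}\label{contraction}
There is $C'>0$ such that $\diam L_w(\cD)\leq C'(3/4)^{|w|}$ for all $w\in\FF$.
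\end{prop}

\begin{proof}
Integrating Proposition \ref{tail} over $t\geq0$ gives $\|u_S\circ g_w\|_{L^1}\leq(C/b)(3/2)^{|w|}$. By \eqref{pullback},
$$L_wS-L_w\kappa=\frac{1}{\deg(g_w)}\,dd^c(u_S\circ g_w),$$
and $\deg(g_w)\geq2^{|w|}$ by \eqref{stable}.
\end{proof}

Let $\xi\in\partial\FF$. By \eqref{stable}, the non-empty compact sets $L_{\xi|n}(\cD)$ decrease with $n$. As their diameters tend to zero, we can define the \textbf{boundary current} $T_\xi$ by
$$\bigcap_{n\geq1}L_{\xi|n}(\cD)=\{T_\xi\}.$$
If $i\xi$ is reduced, then $L_iT_\xi$ belongs to all the sets that define $T_{i\xi}$. Hence
\begin{equation}\label{equivariance}
T_{i\xi}=L_iT_\xi.
\end{equation}

\subsection{Limit currents charge no curve}

\begin{prop}\label{diffuse}
For every $\xi\in\partial\FF$, the Lelong numbers of $T_\xi$ vanish outside the countable set $\bigcup_n\Ind(g_{\xi|n})$. In particular, $T_\xi$ charges no curve.
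\end{prop}

\begin{proof}
Suppose that $\nu:=\nu(T_\xi,x)>0$ at a point $x$ outside this set. Fix $n$, put $w:=\xi|n$ and $D:=\deg(g_w)$, and write $T_\xi=L_wS$ with $S\in\cD$. Since $g_w^*\kappa$ is smooth near $x$, formula \eqref{pullback} shows that
$$u_S\circ g_w(z)\leq D\nu\log\|z-x\|+O(1)$$
in a chart around $x$. For large $t$, the set $\{u_S\circ g_w<-t\}$ thus contains a ball of volume at least $c_n\exp(-4t/(D\nu))$, where $c_n>0$ does not depend on $t$. Letting $t\to\infty$ in Proposition \ref{tail}, we find $b(2/3)^n\leq4/(D\nu)$. So $\nu\leq(4/b)(3/4)^n$ for every $n$, which is absurd.
\end{proof}

\subsection{Limit currents determine the word}

\begin{prop}\label{injective}
The map $\xi\mapsto T_\xi$ is injective on $\partial\FF$.
\end{prop}

\begin{proof}
Suppose that $T_{i\eta}=T_{j\eta'}$, where $i\eta$ and $j\eta'$ are infinite reduced words. For any $S\in\cD$, the current $(g_i^{-1})^*g_i^*S$ agrees with $S$ outside a curve. So \eqref{equivariance} gives
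\begin{equation}\label{back}
L_{-i}T_{i\eta}=\deg(g_i)^{-2}\,T_\eta\quad\text{outside a curve.}
\end{equation}
If $j\neq i$, the word $(-i)j\eta'$ is reduced, and the left side is $L_{-i}T_{j\eta'}=T_{(-i)j\eta'}$. By Proposition \ref{diffuse}, neither side charges a curve, so they are equal on $\PP$. This is impossible, since their masses are $1$ and $\deg(g_i)^{-2}$.

Therefore $j=i$. Now \eqref{back}, applied to $\eta$ and to $\eta'$, shows that $T_\eta=T_{\eta'}$ outside a curve, hence everywhere by Proposition \ref{diffuse}. Repeating the argument, we see that the two words agree letter by letter.
\end{proof}

\section{Generic birational maps}\label{generic}

Let $V\subset\Bir_{d_1}(\PP)\times\cdots\times\Bir_{d_r}(\PP)$ be the set of tuples that satisfy Assumption \ref{hyp}. We show that any tuple can be moved into $V$ by linear changes of coordinates at the source and at the target.

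\begin{prop}\label{dense}
Let $h_i\in\Bir_{d_i}(\PP)$ for $1\leq i\leq r$. For $B=(B_i)_{i\in\cA}$ outside a countable union of proper subvarieties of $G:=\mathrm{PGL}_3(\mathbb C)^{2r}$, the maps $g_i:=B_ih_iB_{-i}^{-1}$ satisfy Assumption \ref{hyp}. Consequently, $V$ is Zariski dense.
\end{prop}

\begin{proof}
Put $h_{-i}:=h_i^{-1}$. Then $g_i=B_ih_iB_{-i}^{-1}$ and $\Ind(g_i^{-1})=B_i(\Ind(h_i^{-1}))$ for all $i\in\cA$. Fix a reduced word $i_0i_1\cdots i_n$ and a point $y\in\Ind(h_{i_0}^{-1})$; there are countably many such choices. Set $G_0:=G$ and $x_0:=B_{i_0}(y)$. For $1\leq k\leq n$, let $G_k$ be the set of $B\in G_{k-1}$ such that $g_{i_k}$ is a local biholomorphism at $x_{k-1}$, and put $x_k:=g_{i_k}(x_{k-1})$. The condition says that $B_{-i_k}^{-1}(x_{k-1})$ lies in a fixed Zariski open subset of $\PP$. By induction, $G_k$ is Zariski open and $x_k:G_k\to\PP$ is a morphism. For the first assertion, it remains to prove that $G_n$ is not empty.

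Choose $2r$ distinct points $z_i$, $i\in\cA$, such that $h_i$ is a local biholomorphism at $z_i$ and $h_i(z_i)\neq z_{-i}$ for each $i$. A general choice will do. Then $z_{-i}$ does not belong to the finite set
$$Z_i:=\{z_j : j\neq-i\}\cup\{h_i(z_i)\}\cup\Ind(h_i^{-1}),$$
so we can choose a line $\ell_i$ through $z_{-i}$ which avoids $Z_i$. The points $z_i$, $\ell_i\cap\ell_{-i}$ and $z_{-i}$ are not collinear. Let $A_i$ be the linear map having them as eigenlines, with respective eigenvalues $2$, $1$ and $1/2$. Then $A_{-i}=A_i^{-1}$, and as $m\to\infty$ the powers $A_i^m$ converge to the constant $z_i$, locally uniformly on $\PP\setminus\ell_i$.

Take $B_i=A_i^m$ for all $i\in\cA$, so that $g_i=A_i^mh_iA_i^m$, and let $m\to\infty$. We have $x_0\to z_{i_0}$ because $y\notin\ell_{i_0}$. Suppose that $B\in G_{k-1}$ for large $m$ and that $x_{k-1}\to z_{i_{k-1}}$, and write $i=i_k$. The word is reduced, so $z_{i_{k-1}}\notin\ell_i$ and $A_i^m(x_{k-1})\to z_i$. Since $h_i$ is a local biholomorphism at $z_i$, we get $B\in G_k$ for large $m$. Since $h_i(z_i)\notin\ell_i$, we also get $x_k\to z_i$. By induction, $G_n$ is not empty.

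As $G$ is irreducible, Baire's theorem shows that the parameters $B$ with $(g_1,\dots,g_r)\in V$ are dense in $G$. The morphism $B\mapsto(g_1,\dots,g_r)$ sends the identity to $(h_1,\dots,h_r)$. This arbitrary tuple therefore lies in the closure of $V$.
\end{proof}

\section{Convergence of pullbacks}\label{convergence}

\subsection{Proof of Theorem \ref{main}}
The set $V$ is Zariski dense by Proposition \ref{dense}. Let $(g_1,\dots,g_r)\in V$. The $2r$ maps $g_i$ are distinct by \eqref{stable}, so we can write $f_n=g_{j_n}$, where the letters $j_n$ are independent with law $p_i=\mu(g_i)$. In the notation of Section \ref{walk}, we have $f^n_\omega=g_{w_n}$.

For almost every $\omega$, let $\xi=\xi(\omega)$ be given by Proposition \ref{rw}, and put $T_\omega:=T_\xi$. This current charges no curve by Proposition \ref{diffuse}. For large $n$, the word $w_n$ begins with $\xi|\lfloor cn\rfloor$. By \eqref{stable}, the set $L_{\xi|\lfloor cn\rfloor}(\cD)$ then contains $L_{w_n}(\cD)$, and it also contains $T_\omega$. Proposition \ref{contraction} yields
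$$\sup_{S\in\cD}\ \dist\Big(\frac{1}{\deg(f^n_\omega)}(f^n_\omega)^*S,\ T_\omega\Big)\leq C'(3/4)^{\lfloor cn\rfloor}.$$
This proves (1), with the announced speed.

By Proposition \ref{injective}, the equality $T_\omega=T_{\omega'}$ forces $\xi(\omega)=\xi(\omega')$. This event has probability zero because the law of $\xi$ has no atom, and (2) follows. \qed

\subsection{Further remarks}\label{further}
We end with the two comparisons mentioned in the introduction. They play no role in the proof.

First, the condition on the support of $\mu$ cannot be dropped. Suppose that $\mu$ is carried by $\{g_i,g_i^{-1}\}$. If the two weights differ, then $w_n$ converges almost surely to one fixed infinite word, and (2) fails. If they are equal, then almost surely $f^n_\omega$ is the identity infinitely often, and (1) fails.

Second, for the tuples used in \cite[Theorem 5.1]{N}, degrees are multiplicative along reduced words and no element of the group has an infinitely near base point. Such a tuple belongs to our set $V$. Indeed, let $iw$ be reduced and let $x\in\Ind(g_i^{-1})$. Since $g_i$ contracts a curve to $x$, the multiplicativity of degrees gives $x\notin\Ind(g_w)$. Let $g_w=\beta\circ\pi^{-1}$ be the minimal resolution, so that $\pi$ is an isomorphism above a neighbourhood of $x$. The map $g_{iw}^{-1}\circ\beta=g_i^{-1}\circ\pi$ is indeterminate at $\pi^{-1}(x)$. As $g_{iw}^{-1}$ has no infinitely near base point, $\pi^{-1}(x)$ is not on the exceptional locus of $\beta$. Hence $g_w$ is a local biholomorphism at $x$.

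\end{document}
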